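\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\Pab}{(\mathbf{P}_{\alpha,\beta})}
\newcommand{\Pa}{(\mathbf{P}_{\alpha,0})}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Solvability of a generalized Caginalp\\ phase field system by Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Canevari and Colli proved existence and uniqueness of a weak solution for a phase field system in which a type III heat equation is coupled to a phase equation containing a maximal monotone graph. We give a short proof of their theorem. Once the energy balance is written for the enthalpy, two applications of the energy inequality for the heat equation show that a Picard iteration converges on the whole time interval. Existence and uniqueness follow together, with no discretization of the system and no compactness argument. The same computation gives the linear rate of convergence to the Caginalp system, and also an error estimate in a stronger norm that holds for nonsmooth graphs.
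\end{abstract}

\section{Introduction}

The subject of this note is the system
\begin{gather}
w_{tt}-\alpha\Delta w_t-\beta\Delta w+u_t=f \quad\text{in }\Omega\times(0,T), \label{i1}\\
u_t-\Delta u+\gamma(u)+g(u)\ni w_t \quad\text{in }\Omega\times(0,T), \label{i2}\\
\partial_n w=\partial_n u=0 \quad\text{on }\partial\Omega\times(0,T), \label{i3}\\
w(0)=w_0,\quad w_t(0)=v_0,\quad u(0)=u_0 \quad\text{in }\Omega. \label{i4}
\end{gather}
Its unknowns are an order parameter $u$ and a thermal displacement $w$. The temperature is $\theta=w_t$ and the enthalpy is $e=\theta+u$. The function $g$ is Lipschitz continuous, whereas the maximal monotone graph $\gamma$ may be singular or multivalued, as for the logarithmic and double obstacle potentials. Equation \eqref{i1} is the energy balance for the type III heat flux $-\alpha\nabla w_t-\beta\nabla w$ of Green and Naghdi \cite{GN}; see Miranville and Quintanilla \cite{MQ} for its use in phase transitions. The choice $\beta=0$ gives Caginalp's model \cite{Cag}.

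Canevari and Colli \cite[Theorem~2.1]{CC1} showed that \eqref{i1}--\eqref{i4} has exactly one weak solution. Their proof combines a Yosida regularization with a Faedo--Galerkin scheme, derives a chain of a priori estimates for the coupled system, and passes to the limit twice by compactness. Uniqueness is obtained separately, from the time-integrated balance. The sequel \cite{CC2}, on the limit $\alpha\searrow0$, relies on this theorem. Variants with feedback controls and with a nonlinear coupling were studied in \cite{CM} and \cite{CSS}. The existence proof in \cite{CSS}, for more regular data, again rests on estimates to be justified by regularization and Faedo--Galerkin approximation.

The obstacle to a direct iteration is the term $u_t$ in \eqref{i1}. The monotonicity of $\gamma$ controls the difference of two phase variables in $L^2(0,T;H^1(\Omega))$, but gives no Lipschitz bound for the difference of their time derivatives. However, \eqref{i1} can be read as
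\begin{equation}
e_t-\alpha\Delta e=f-\alpha\Delta u-\beta\Delta\Big(w_0+\int_0^t\theta\Big). \label{idea}
\end{equation}
We regard the whole right-hand side as a source with values in $H^1(\Omega)'$. Then $\Delta u$ needs exactly the norm that monotonicity provides. The last term, although of second order, is harmless because it is integrated in time. Hence solving first \eqref{i2} and then \eqref{idea} defines a map that has a contractive iterate. The graph $\gamma$ has to be regularized only in a single equation with a given source, where one a priori estimate suffices and the approximations converge strongly. The only existence theorem for evolution equations that we quote is the one for the linear heat equation.

The ingredients have precedents. Equation \eqref{idea}, written for the time primitive of $e$, appears in \cite{CC2}, where it serves to derive estimates independent of $\alpha$ for solutions already known to exist. A fixed point argument for a relaxed Stefan problem with memory was used by Colli and Grasselli \cite{CG}. Lemma~\ref{phase} is of a classical type (cf.\ \cite{BCP,Brezis}), and the strong convergence argument in its proof is due to Crandall and Pazy \cite{CP}. Our contribution is to arrange these tools so that the coupled system needs just one estimate.

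Sections~\ref{s:wp} and~\ref{s:as} contain the statements on well-posedness and on the limit $\beta\searrow0$. The main theorem is proved in Sections~\ref{s:not}--\ref{s:fix}, and the asymptotic results are deduced in Section~\ref{s:beta}. We do not revisit the results of \cite{CC1} for smoother data (Theorems~2.2--2.4 and~3.4 there).

\section{Well-posedness for $\alpha>0$, $\beta\ge0$}\label{s:wp}

Fix a bounded open set $\Omega\subset\R^N$ and $T>0$. Put $Q=\Omega\times(0,T)$, $H=L^2(\Omega)$ and $V=H^1(\Omega)$, with the usual embeddings $V\subset H\subset V'$. Define $A:V\to V'$ by $\dual{Ay}{v}=\int_\Omega\nabla y\cdot\nabla v$. Our hypotheses are
\begin{gather}
\alpha>0,\quad \beta\ge0,\quad g:\R\to\R\text{ is Lipschitz continuous}, \label{h1}\\
\phi:\R\to[0,+\infty]\text{ is convex and l.s.c.},\quad \phi(0)=0,\quad\gamma=\partial\phi, \label{h2}\\
f\in Y:=L^2(0,T;V')+L^1(0,T;H), \label{h3}\\
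w_0\in V,\quad v_0\in H,\quad u_0\in H,\quad\phi(u_0)\in L^1(\Omega). \label{h4}
\end{gather}
In particular, $\gamma$ is maximal monotone and $0\in\gamma(0)$. The notion of solution is that of \cite{CC1}.

\step{Problem $\Pab$.} Find $(w,u,\xi)$ such that
\begin{gather}
w\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V),\qquad w_{tt}\in L^1(0,T;V'), \label{p1}\\
u\in H^1(0,T;V')\cap C^0([0,T];H)\cap L^2(0,T;V), \label{p2}\\
\xi\in L^2(Q),\qquad u\in D(\gamma)\text{ and }\xi\in\gamma(u)\text{ a.e.\ in }Q, \label{p3}\\
w_{tt}+\alpha Aw_t+\beta Aw+u_t=f\quad\text{in }V',\text{ a.e.\ in }(0,T), \label{p4}\\
u_t+Au+\xi+g(u)=w_t\quad\text{in }V',\text{ a.e.\ in }(0,T), \label{p5}\\
w(0)=w_0\text{ in }V,\quad w_t(0)=v_0\text{ in }V',\quad u(0)=u_0\text{ in }H. \label{p6}
\end{gather}

\begin{thm}[Existence and uniqueness]\label{main}
Under \eqref{h1}--\eqref{h4}, exactly one triple $(w,u,\xi)$ solves Problem $\Pab$. Moreover, $w_t\in C^0([0,T];H)$.
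\end{thm}

This contains Theorem~2.1 ($\beta>0$) and Theorem~3.1 ($\beta=0$) of \cite{CC1}. No regularity of $\partial\Omega$ is required.

\section{Asymptotic behaviour as $\beta\searrow0$}\label{s:as}

Keep $\alpha,g,\phi$ fixed and let $0<\beta\le\beta_0$. In this section $(w,u,\xi)$ solves $\Pa$ with data $f,w_0,v_0,u_0$, and $(w_\beta,u_\beta,\xi_\beta)$ solves $\Pab$ with data $f_\beta,w_{0,\beta},v_{0,\beta},u_{0,\beta}$. Both sets of data satisfy \eqref{h3}--\eqref{h4}. Set
\[
D_\beta=\beta\norm{\nabla w}_{L^2(Q)}+\norm{f_\beta-f}_Y+\norm{w_{0,\beta}-w_0}_V+\norm{u_{0,\beta}-u_0}_H.
\]

\begin{thm}[Error estimates]\label{error}
There is a constant $c$, depending only on $\alpha$, $\beta_0$, $T$ and the Lipschitz constant of $g$, such that
\begin{multline}
\norm{w_\beta-w}_{H^1(0,T;H)\cap L^\infty(0,T;V)}+\norm{u_\beta-u}_{L^\infty(0,T;H)\cap L^2(0,T;V)}\\
\le c\big(D_\beta+\norm{v_{0,\beta}-v_0}_{V'}\big) \label{e1}
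\end{multline}
and
\begin{equation}
\norm{w_\beta-w}_{W^{1,\infty}(0,T;H)\cap H^1(0,T;V)}\le c\big(D_\beta+\norm{v_{0,\beta}-v_0}_H\big). \label{e2}
\end{equation}
\end{thm}

When the data differ by $O(\beta)$, estimate \eqref{e1} is \cite[Theorem~3.3]{CC1}. A rate in the norm of \eqref{e2} is obtained in \cite{CC1} only for smoother data and a single-valued, locally Lipschitz $\gamma$.

\begin{thm}[Convergence as $\beta\searrow0$]\label{conv}
Let $\partial\Omega$ be Lipschitz. Suppose that $(f_\beta,w_{0,\beta},v_{0,\beta},u_{0,\beta})$ tends to $(f,w_0,v_0,u_0)$ weakly in $Y\times V\times H\times H$ and that
\begin{equation}
\sup_\beta\int_\Omega\phi(u_{0,\beta})<+\infty. \label{phibound}
\end{equation}
Then $w_\beta\to w$ weakly$^*$ in $W^{1,\infty}(0,T;H)$ and weakly in $H^1(0,T;V)$, $u_\beta\to u$ weakly in $H^1(0,T;V')\cap L^2(0,T;V)$, and $\xi_\beta\to\xi$ weakly in $L^2(Q)$.
\end{thm}

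This is \cite[Theorem~3.2]{CC1} with \eqref{phibound} added. That bound is used tacitly in \cite{CC1}, and Remark~\ref{counter} shows that it cannot be omitted.

\section{Notation and the heat equation}\label{s:not}

We write $(1*y)(t)=\int_0^ty(s)\,ds$ and
\[
X=C^0([0,T];H)\cap L^2(0,T;V),\qquad E=H^1(0,T;V')\cap L^2(0,T;V).
\]
For $0<t\le T$ we set
\begin{gather*}
\norm{y}_{X_t}^2=\max_{0\le s\le t}\norm{y(s)}_H^2+\int_0^t\norm{y(s)}_V^2\,ds,\\
\norm{h}_{Y_t}=\inf_{h=h_1+h_2}\big(\norm{h_1}_{L^2(0,t;V')}+\norm{h_2}_{L^1(0,t;H)}\big).
\end{gather*}
For $t=T$ these are the norms of the Banach spaces $X$ and $Y$. On $X\times X$ we add the squared norms of the components. By the Cauchy--Schwarz inequality,
\begin{equation}
\norm{y}_{L^2(0,t;H)}^2+\norm{A(1*y)}_{L^2(0,t;V')}^2\le(1+T)\int_0^t\norm{y}_{X_s}^2\,ds \label{low}
\end{equation}
for all $y\in X$. Constants $c$ may change from line to line. Except in Remark~\ref{counter}, they are independent of $t$, of the sources and of the initial data, and they stay bounded when $\beta$ does. The proof of Theorem~\ref{main} uses three textbook facts.

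\begin{itemize}
\item[(F1)] \emph{Linear theory} \cite[Ch.~XVIII]{DL}. The space $E$ embeds continuously in $X$ and contains $C^1([0,T];V)$ as a dense subspace, and $\frac{d}{dt}\norm{y}_H^2=2\dual{y_t}{y}$ for $y\in E$. Given $a>0$, $y_0\in H$ and $h\in L^2(0,T;V')$, there is $y\in E$ with
\begin{equation}
y_t+aAy=h,\qquad y(0)=y_0. \label{heat}
\end{equation}

\item[(F2)] \emph{Yosida regularization} \cite[Props.~2.5, 2.6, 2.11]{Brezis}. The graph of $\gamma$ is closed in $\R^2$. For $\eps>0$, the function $\gamma_\eps=\eps^{-1}(I-(I+\eps\gamma)^{-1})$ is nondecreasing and Lipschitz continuous, $\gamma_\eps(0)=0$, and for all $r\in\R$
\[
\gamma_\eps(r)\in\gamma\big(r-\eps\gamma_\eps(r)\big),\qquad 0\le\phi_\eps(r):=\int_0^r\gamma_\eps\le\phi(r).
\]

\item[(F3)] \emph{Picard iteration.} A map $\Phi$ of $X$, or of $X\times X$, into itself has exactly one fixed point if, for some $K$ and all $y_1,y_2,t$,
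\[
\norm{\Phi y_1-\Phi y_2}_{X_t}^2\le K\int_0^t\norm{y_1-y_2}_{X_s}^2\,ds.
\]
Indeed, by induction, $\Phi^n$ has Lipschitz constant at most $((KT)^n/n!)^{1/2}$, which is less than $1$ for large $n$.
\end{itemize}

\begin{lem}[Energy inequality]\label{energy}
Let $a>0$.
\begin{itemize}
\item[\rm(i)] If $y\in E$, $\eta\in L^2(Q)$ and $h\in L^2(0,T;V')$ satisfy $y_t+aAy+\eta=h$, with $\eta y\ge0$ a.e.\ in $Q$, then
\begin{equation}
\norm{y}_{X_t}\le c\big(\norm{y(0)}_H+\norm{h}_{Y_t}\big)\quad\text{for }0<t\le T, \label{en}
\end{equation}
where $c$ depends only on $a$ and $T$.
\item[\rm(ii)] For $y_0\in H$ and $h\in Y$, problem \eqref{heat} has a unique solution in $W^{1,1}(0,T;V')\cap L^2(0,T;V)$, denoted by $S_a(y_0,h)$. It belongs to $X$ and satisfies \eqref{en}.
\end{itemize}
\end{lem}

\begin{proof}
(i) Testing with $e^{-2as}y(s)$ gives
\[
\frac12\frac{d}{ds}\big(e^{-2as}\norm{y}_H^2\big)+ae^{-2as}\norm{y}_V^2\le|\dual{h}{y}|.
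\]
We integrate and obtain \eqref{en} from
\[
\norm{y}_{X_t}^2\le c\Big(\norm{y(0)}_H^2+\int_0^t|\dual{h}{y}|\Big)\le c\big(\norm{y(0)}_H+\norm{h}_{Y_t}\big)\norm{y}_{X_t}.
\]
(ii) Choose $h_n\in L^2(0,T;V')$ tending to $h$ in $Y$. By (i), the corresponding solutions $y_n\in E$ form a Cauchy sequence in $X$. Hence $\partial_ty_n=h_n-aAy_n$ converges in $L^1(0,T;V')$, and the limit of $y_n$ satisfies \eqref{heat} and \eqref{en}. The difference $y$ of two solutions has $y_t=-aAy$, so it lies in $E$ and vanishes by (i).
\end{proof}

\section{The phase equation with a given source}\label{s:phase}

In this section $(\cdot,\cdot)$ and $\norm{\cdot}$ are the scalar product and the norm of $L^2(Q)$.

\begin{lem}\label{phase}
Let $u_0$ be as in \eqref{h4}. For every $h\in L^2(Q)$ there is a unique pair $(u,\xi)\in E\times L^2(Q)$ such that
\begin{equation}
u_t+Au+\xi=h,\qquad\xi\in\gamma(u)\text{ a.e.\ in }Q,\qquad u(0)=u_0. \label{incl}
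\end{equation}
It satisfies
\begin{equation}
\norm{\xi}^2\le\norm{h}^2+2\int_\Omega\phi(u_0). \label{xi}
\end{equation}
\end{lem}

\begin{proof}
As $\gamma$ is monotone, Lemma~\ref{energy}(i) applies to the difference of two solutions. So $u$ is unique, and then the equation determines $\xi$.

\step{Approximation.} By \eqref{en} and the Lipschitz continuity of $\gamma_\eps$, the map $y\mapsto S_1(u_0,h-\gamma_\eps(y))$ satisfies (F3) on $X$, with $K$ depending on $\eps$. Its fixed point $u_\eps$ lies in $E$ and solves
\begin{equation}
\partial_tu_\eps+Au_\eps+\xi_\eps=h,\qquad\xi_\eps=\gamma_\eps(u_\eps),\qquad u_\eps(0)=u_0. \label{app}
\end{equation}

\step{A priori estimate.} For $y\in E$ we have $\gamma_\eps(y)\in L^2(0,T;V)$, $\nabla y\cdot\nabla\gamma_\eps(y)\ge0$ and
\[
\int_0^T\dual{y_t}{\gamma_\eps(y)}=\int_\Omega\phi_\eps(y(T))-\int_\Omega\phi_\eps(y(0)).
\]
This identity is clear on $C^1([0,T];V)$ and extends by density. Indeed, if $y_n\to y$ in $E$, then $\gamma_\eps(y_n)$ is bounded in $L^2(0,T;V)$ and tends to $\gamma_\eps(y)$ in $L^2(Q)$, hence weakly in $L^2(0,T;V)$, while $v\mapsto\int_\Omega\phi_\eps(v)$ is continuous on $H$. Testing \eqref{app} with $\xi_\eps$ and using $0\le\phi_\eps\le\phi$, we therefore find
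\[
\norm{\xi_\eps}^2\le(h,\xi_\eps)+\int_\Omega\phi(u_0).
\]
By Young's inequality, $\xi_\eps$ satisfies \eqref{xi}.

\step{Passage to the limit as $\eps\searrow0$.} Let $0<\delta<\eps$. Testing the difference of the equations \eqref{app} with $u_\eps-u_\delta$ gives
\[
(\xi_\eps-\xi_\delta,\,u_\eps-u_\delta)\le0.
\]
Since $\xi_\eps\in\gamma(u_\eps-\eps\xi_\eps)$, the monotonicity of $\gamma$ gives
\[
\big(\xi_\eps-\xi_\delta,\,(u_\eps-\eps\xi_\eps)-(u_\delta-\delta\xi_\delta)\big)\ge0.
\]
We subtract and obtain
\[
0\ge2(\xi_\eps-\xi_\delta,\,\eps\xi_\eps-\delta\xi_\delta)
=(\eps+\delta)\norm{\xi_\eps-\xi_\delta}^2-(\eps-\delta)\big(\norm{\xi_\delta}^2-\norm{\xi_\eps}^2\big).
\]
It follows that $\norm{\xi_\eps}\le\norm{\xi_\delta}$ and
\[
\norm{\xi_\eps-\xi_\delta}^2\le\norm{\xi_\delta}^2-\norm{\xi_\eps}^2.
\]
Being monotone and bounded, $\norm{\xi_\eps}^2$ has a limit as $\eps\searrow0$. Hence $\xi_\eps$ converges strongly in $L^2(Q)$ to some $\xi$, which satisfies \eqref{xi}. By \eqref{en}, $u_\eps$ converges in $X$ to $u:=S_1(u_0,h-\xi)\in E$. Along a sequence $\eps\searrow0$, the points $(u_\eps-\eps\xi_\eps,\xi_\eps)$ of the closed graph of $\gamma$ tend to $(u,\xi)$ a.e.\ in $Q$. Thus $\xi\in\gamma(u)$ a.e.\ in $Q$.
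\end{proof}

\section{Existence and uniqueness proof}\label{s:fix}

We now prove Theorem~\ref{main}. Given $(\bar u,\bar\theta)\in X\times X$, let $(u,\xi)$ solve \eqref{incl} with $h=\bar\theta-g(\bar u)\in L^2(Q)$, and set
\begin{equation}
e=S_\alpha\big(v_0+u_0,\ f+\alpha Au-\beta A(w_0+1*\bar\theta)\big),\qquad\theta=e-u. \label{map}
\end{equation}
Then $\Phi(\bar u,\bar\theta):=(u,\theta)$ maps $X\times X$ into itself.

\step{Solutions and fixed points.} Let $(u,\theta)$ be a fixed point, with its $\xi$ and $e$, and put $w=w_0+1*\theta$. Then $w_t=e-u$ belongs to $X\cap W^{1,1}(0,T;V')$, which gives \eqref{p1} and the continuity of $w_t$ in $H$. Formula \eqref{map} says that
\[
(w_t+u)_t+\alpha A(w_t+u)=f+\alpha Au-\beta Aw,\qquad(w_t+u)(0)=v_0+u_0,
\]
that is, \eqref{p4} holds and $w_t(0)=v_0$. The conditions on $u$ and $\xi$ are those of Lemma~\ref{phase}. So $(w,u,\xi)$ solves $\Pab$.

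Conversely, let $(w,u,\xi)$ solve $\Pab$. Then $(u,\xi)$ solves \eqref{incl} with $h=w_t-g(u)$, and $w_t+u$ solves the problem just displayed in the class $W^{1,1}(0,T;V')\cap L^2(0,T;V)$. By Lemma~\ref{energy}(ii), $w_t\in X$ and $(u,w_t)$ is a fixed point. Since $(u,w_t)$ determines $w$ and $\xi$, it remains to check that $\Phi$ satisfies (F3).

\step{The contraction estimate.} Take two arguments $(\bar u_i,\bar\theta_i)$, $i=1,2$, with corresponding $u_i,\xi_i,e_i,\theta_i$, and put
\[
R(t)=\int_0^t\big(\norm{\bar u_1-\bar u_2}_{X_s}^2+\norm{\bar\theta_1-\bar\theta_2}_{X_s}^2\big)\,ds.
\]
Since $(\xi_1-\xi_2)(u_1-u_2)\ge0$, inequality \eqref{en} applies to $u_1-u_2$. It also applies to $e_1-e_2$. With \eqref{low}, we get in turn
\begin{align*}
\norm{u_1-u_2}_{X_t}^2&\le c\norm{\bar\theta_1-\bar\theta_2-g(\bar u_1)+g(\bar u_2)}_{L^2(0,t;H)}^2\le cR(t),\\
\norm{e_1-e_2}_{X_t}^2&\le c\norm{\alpha A(u_1-u_2)-\beta A(1*(\bar\theta_1-\bar\theta_2))}_{L^2(0,t;V')}^2\\
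&\le c\norm{u_1-u_2}_{X_t}^2+cR(t)\le cR(t).
\end{align*}
As $\theta_i=e_i-u_i$, the map $\Phi$ satisfies (F3), and Theorem~\ref{main} is proved. \qed

\section{Error estimates and convergence as $\beta\searrow0$}\label{s:beta}

We return to the notation of Section~\ref{s:as} and mark differences with a hat: $\wh w=w_\beta-w$, $\wh v_0=v_{0,\beta}-v_0$, and so on.

\step{Proof of Theorem~\ref{error}.} Since \eqref{e1} measures $\wh v_0$ only in $V'$, we first split off its contribution $z=S_\alpha(\wh v_0,0)$. With $Z=1*z$ we have $z+\alpha AZ=\wh v_0$, and testing with $z=Z_t$ gives
\[
\int_0^t\norm{z}_H^2+\frac\alpha2\norm{\nabla Z(t)}_H^2=\dual{\wh v_0}{Z(t)}\le\norm{\wh v_0}_{V'}\norm{Z(t)}_V.
\]
Because $\norm{Z(t)}_H^2\le T\int_0^t\norm{z}_H^2$, the left-hand side controls $\norm{Z(t)}_V^2$. Therefore
\begin{equation}
\norm{z}_{L^2(Q)}+\norm{Z}_{L^\infty(0,T;V)}\le c\norm{\wh v_0}_{V'}. \label{z}
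\end{equation}
Put $\rho=\wh w_t-z\in X$, so that $\wh w=\wh w_0+Z+1*\rho$. Subtracting the two problems yields
\begin{gather*}
\wh u_t+A\wh u+\wh\xi=z+\rho-g(u_\beta)+g(u),\qquad\wh\xi\,\wh u\ge0,\\
\rho+\wh u=S_\alpha\big(\wh u_0,\ \wh f+\alpha A\wh u-\beta A(w+\wh w_0+Z+1*\rho)\big).
\end{gather*}
As in Section~\ref{s:fix}, we apply \eqref{en} first to $\wh u$ and then to $\rho+\wh u$. By \eqref{low} and \eqref{z},
\[
\norm{\wh u}_{X_t}^2+\norm{\rho}_{X_t}^2\le c\big(D_\beta+\norm{\wh v_0}_{V'}\big)^2+c\int_0^t\big(\norm{\wh u}_{X_s}^2+\norm{\rho}_{X_s}^2\big)\,ds.
\]
Gronwall's lemma gives $\norm{\wh u}_X+\norm{\rho}_X\le c(D_\beta+\norm{\wh v_0}_{V'})$. Together with \eqref{z}, this proves \eqref{e1}. Together with $\norm{z}_X\le c\norm{\wh v_0}_H$, it proves \eqref{e2}. \qed

\step{Proof of Theorem~\ref{conv}.} Take any sequence $\beta\searrow0$. Along it the data are bounded, so Theorem~\ref{error} bounds $w_\beta$ in $W^{1,\infty}(0,T;H)\cap H^1(0,T;V)$ and $u_\beta$ in $X$. Then \eqref{xi} and \eqref{phibound} bound $\xi_\beta$ in $L^2(Q)$, and \eqref{p5} bounds $u_\beta$ in $E$. A subsequence thus converges, in the senses stated, to a triple $(w^*,u^*,\xi^*)$.

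The embedding $E\subset L^2(Q)$ is compact \cite[Ch.~1, Thm.~5.1]{Lions}, so $u_\beta\to u^*$ and $g(u_\beta)\to g(u^*)$ strongly in $L^2(Q)$. The maximal monotone operator induced by $\gamma$ on $L^2(Q)$ has a strongly--weakly closed graph \cite[Prop.~2.5]{Brezis}, whence $\xi^*\in\gamma(u^*)$ a.e. The maps $S_a:H\times Y\to L^2(0,T;V)$ are linear and bounded, hence weakly continuous. We may therefore pass to the limit in $w_\beta=w_{0,\beta}+1*\partial_tw_\beta$ and in
\begin{gather*}
u_\beta=S_1\big(u_{0,\beta},\ \partial_tw_\beta-g(u_\beta)-\xi_\beta\big),\\
\partial_tw_\beta+u_\beta=S_\alpha\big(v_{0,\beta}+u_{0,\beta},\ f_\beta+\alpha Au_\beta-\beta Aw_\beta\big).
\end{gather*}
So $(w^*,u^*,\xi^*)$ solves $\Pa$. By Theorem~\ref{main} it equals $(w,u,\xi)$, and the whole family converges. \qed

\begin{remark}\label{counter}
Theorem~\ref{conv} is false without \eqref{phibound}. Let $\Omega$ be the unit ball of $\R^3$ and $\phi(r)=r^4/4$, so that $\xi_\beta=u_\beta^3$. Fix $\chi\in C_c^\infty(\Omega)$ with $\norm{\chi}_H=1$, extended by zero. For small $\beta$ take $u_{0,\beta}(x)=\beta^{-3/2}\chi(x/\beta)$, all the other data being zero. Then $u_{0,\beta}\to0$ weakly in $H$, $\norm{u_{0,\beta}}_{L^{6/5}(\Omega)}\le c\beta$ and $\norm{u_{0,\beta}}_V\le c/\beta$, with $c$ depending only on $\chi$. For $m(t)=\int_\Omega u_\beta(t)u_{0,\beta}$ and $\tau=\beta^3$, H\"older's inequality gives
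\[
1=m(0)\le\frac1\tau\int_0^\tau|m|+\int_0^\tau|m'|
\le c\beta^{1/2}\Big(\norm{\xi_\beta}_{L^2(Q)}^{1/3}+\norm{\partial_tu_\beta}_{L^2(0,T;V')}\Big).
\]
Hence the norm of $(u_\beta,\xi_\beta)$ in $E\times L^2(Q)$ tends to infinity, which excludes weak convergence.
\end{remark}

\end{document}
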